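\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem*{theorema}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[A short proof of the removal of phase transition]
{A short proof of the removal of phase transition\\ for H\'enon-like maps near the first bifurcation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The geometric pressure function of the Chebyshev quadratic map freezes at $t=-1$. Takahasi showed that no freezing occurs at negative $t$ for H\'enon-like diffeomorphisms near the first bifurcation, and found the asymptote of the pressure at the bifurcation parameter. We give a short proof of both statements, with no analysis of critical points. It also shows that the asymptote is approached exponentially fast, for every parameter in the range considered.
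\end{abstract}

\maketitle

\section{Introduction}

The thermodynamic formalism attaches to a map $f$ and a potential $\varphi$ the {\it pressure} $P(\varphi)=\sup_\mu\{h_\mu(f)+\int\varphi\,d\mu\}$, where $\mu$ runs over invariant probability measures. For a mixing uniformly hyperbolic system and a H\"older potential, $t\mapsto P(t\varphi)$ is real analytic \cite{Bow75,Rue78}. Without hyperbolicity it may have singularities, called {\it phase transitions}.

The basic example is the member $T_2$ of the quadratic family $T_a(x)=1-ax^2$, for which
$$P(-t\log|dT_2|)=\max\{-t\log4,\ (1-t)\log2\}.$$
For $t\le-1$ the Dirac measure at the fixed point $-1$ attains the supremum, and the pressure is linear. Such freezing is common in dimension one \cite{Dob09,MakSmi00}. Takahasi \cite{Tak16} discovered that it can be removed by perturbing $T_2$ into a family of H\'enon-like diffeomorphisms
\begin{equation}\label{henon}
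f=f_a\colon(x,y)\mapsto(1-ax^2,0)+b\cdot\Phi(a,b,x,y),\qquad 0<b\ll1.
\end{equation}
Here $a$ is near $2$, and $\Phi$ is continuous, $C^2$ in $(a,x,y)$, and bounded. As usual, the bound includes the derivatives up to order two and is uniform in $b$. The aim of this paper is a short proof of his theorem.

We recall the setting. The non wandering set $\Omega$ of $f$ is compact, invariant and contained in $R=[-2,2]^2$. There is a fixed saddle $Q$ near $(-1,0)$. As $a$ decreases, $\Omega$ is a hyperbolic horseshoe until a tangency appears at the {\it first bifurcation parameter} $a^*=a^*(b)$ \cite{BedSmi06,CLR08}. Let $W^s_{\rm loc}(Q)$ be the arc of $W^s(Q)$ that extends a length $\sqrt b$ on each side of $Q$. Parametrize by arc length the branch of $W^u(Q)$ that leaves $Q$ to the right. Let $\ell^u$ be the part of this branch with parameter within $1/100$ of $1$ if $\det Df>0$, and within $1/100$ of $3$ if $\det Df<0$. Let $\mathcal G$ be the set of $a$ for which $f^{-2}(W^s_{\rm loc}(Q))$ and $\ell^u$ enclose a compact domain, and put $a^{**}=\inf\mathcal G$. Then $a^{**}<a^*$, and both tend to $2$ as $b\to0$. We need no other property of $a^*$.

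Let $\Lambda$ be the set of $z\in\Omega$ for which there are a line $E^u_z\subset T_z\mathbb R^2$ and numbers $\chi>\epsilon>0$, $k\ge1$ with
$$\|Df^{-n}|Df^m(E^u_z)\|\le e^{\epsilon k-(\chi-\epsilon)n+\epsilon|m|}\quad\text{for all }m\in\mathbb Z,\ n\ge1.$$
This is an invariant Borel set, and $E^u$ is a uniquely determined invariant Borel line field on it. Every hyperbolic set of saddle type in $\Omega$ lies in $\Lambda$, and there $E^u$ is the usual unstable bundle. Write $J^u(z)=\|Df|E^u_z\|$, and let $\mathcal M_0(f)$ be the set of invariant Borel probability measures with $\mu(\Lambda)=1$. Define
\begin{gather*}
\lambda^u(\mu)=\int\log J^u\,d\mu,\qquad\lambda^u_M=\sup_{\mu\in\mathcal M_0(f)}\lambda^u(\mu),\\
P(-t\log J^u)=\sup_{\mu\in\mathcal M_0(f)}\{h_\mu(f)-t\lambda^u(\mu)\}.
\end{gather*}
The map $f$ {\it displays the freezing phase transition in negative spectrum} if $\inf\{t\colon P(-t\log J^u)>-t\lambda^u_M\}$ is finite.

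\begin{theorema}
Let $\{f_a\}$ be a family of H\'enon-like diffeomorphisms, let $b>0$ be sufficiently small, and let $a\in(a^{**}(b),a^*(b)]$. There is $K=K(f_a)\ge1$ such that
$$K^{-1}e^{Kt}\le P(-t\log J^u)+t\lambda^u_M\le2e^{t/K}\quad\text{for all }t\le-K.$$
In particular, $f_a$ does not display the freezing phase transition in negative spectrum, and $P(-t\log J^u)=-t\lambda^u_M+o(1)$ as $t\to-\infty$.
\end{theorema}

The last sentence, with the asymptote asserted only for $a=a^*$, is the main theorem of \cite{Tak16}. The proof there develops a binding argument for critical points and builds a hyperbolic set for each $t$. For the asymptote it relies on the upper semi-continuity of entropy from \cite{SenTak13} and on the zero temperature limit from \cite{Tak15}. We use none of these. Our outside tools are the stable manifold theorem, Smale's homoclinic theorem, the H\"older regularity of hyperbolic sets, and textbook ergodic theory.

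Like \cite{Tak16}, we first show that the Dirac measure $\delta_Q$ maximizes $\lambda^u$, and then find measures that do better than $\delta_Q$ in the definition of the pressure. The first step becomes a short computation with the identity $\int g\circ f\,d\mu=\int g\,d\mu$, in the spirit of the coboundary method of ergodic optimization \cite{Jen19}. It gives more than maximality: the deficit $\lambda^u(\delta_Q)-\lambda^u(\mu)$ bounds the mean distance to $Q$.

For the second step, it is remarked in \cite{Tak16} that the homoclinic theorem does not obviously supply enough entropy. It does, if one keeps $Q$ inside the horseshoe and varies the measure. A Bernoulli measure that leaves $Q$ with frequency $p$ gains entropy of order $p\log(1/p)$, and loses only $O(p)$ in the exponent. This is the classical reason why H\"older potentials on a shift do not freeze; see \cite{Bow75}, and \cite{JLS26} for much weaker regularity.

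For the asymptote we show that a small deficit forces small entropy. In qualitative form this also follows from our first step and a general theorem of Luo and Yang \cite{LuoYan25}, which rests on Burguet's reparametrization lemma \cite{Bur12}. We prove it directly by writing down a generator. The construction combines Ma\~n\'e's return time partitions \cite{Man81} with Pliss times \cite{Pli72}. The latter were applied to strongly dissipative maps by Crovisier and Pujals \cite{CroPuj18}.

Three sections follow. Sect.2 contains the two estimates that use the form of \eqref{henon}. In Sect.3 we construct the generator and bound the entropy. In Sect.4 we prove the Main Theorem.

\section{Analysis near the quadratic limit}

Write $Q=(x_Q,y_Q)$, and let $\lambda$ be the expanding eigenvalue of $Df(Q)$. As $(a,b)\to(2,0)$ we have $x_Q\to-1$ and $Df(Q)\to{\rm diag}(4,0)$. So the inner product that makes the unit eigenvectors of $Df(Q)$ orthonormal tends to the Euclidean one. From now on norms, including $J^u$, refer to this inner product. This changes $\log J^u$ by a bounded coboundary, and so does not change $\lambda^u(\mu)$. For $(a,b)$ near $(2,0)$,
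\begin{equation}\label{basic}
\|Df(Q)\|=\lambda>3,\qquad\|Df\|\le9\ \text{ and }\ |\det Df|\le1\ \text{ on }R.
\end{equation}
Put
$$\rho(z)=|z-Q|,\qquad\Delta(\mu)=\log\lambda-\lambda^u(\mu).$$

\subsection{Lyapunov maximizing measure}

\begin{lemma}\label{maximal}
If $(a,b)$ is sufficiently close to $(2,0)$, then
$$\Delta(\mu)\ge\frac1{10}\int\rho\,d\mu\quad\text{for every }\mu\in\mathcal M_0(f).$$
In particular $\lambda^u_M=\lambda^u(\delta_Q)=\log\lambda$.
\end{lemma}

\begin{proof}
The implied constants below depend only on the bound for $\Phi$. Put $\xi=x-x_Q$, $\eta=y-y_Q$, $\xi^-=\max\{-\xi,0\}$ and $m=\int\rho\,d\mu$. Since $f(Q)=Q$, and $\Phi$ and its derivative are Lipschitz, \eqref{henon} gives on $R$
\begin{gather*}
\xi\circ f=-a(x^2-x_Q^2)+O(b\rho),\qquad\eta\circ f=O(b\rho),\\
Df=\frac{x}{x_Q}Df(Q)+O(b\rho).
\end{gather*}
Using $\log s\le s-1$ and $|s|-1\le(s^2-1)/2$, we get
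$$\log\frac{J^u}{\lambda}\le\left|\frac{x}{x_Q}\right|-1+O(b\rho)\le\frac{x^2-x_Q^2}{2x_Q^2}+O(b\rho)=-\frac{\xi\circ f}{2ax_Q^2}+O(b\rho).$$
As $\mu$ is invariant, integration yields
\begin{equation}\label{mean}
\Delta(\mu)\ge\frac1{2ax_Q^2}\int\xi\,d\mu-O(bm).
\end{equation}

It remains to compare $\int\xi\,d\mu$ with $m$. Where $\xi<0$ we have $x<x_Q<0$, so $a(x^2-x_Q^2)\ge2a|x_Q|\xi^-\ge3\xi^-$. Hence $\xi^-\circ f\ge3\xi^--O(b\rho)$ on all of $R$. Integrating this and $|\eta|\circ f=O(b\rho)$ gives
$$\int\xi^-d\mu=O(bm),\qquad\int|\eta|\,d\mu=O(bm).$$
Since $\rho\le2(|\xi|+|\eta|)=2\xi+4\xi^-+2|\eta|$, it follows that $\int\xi\,d\mu\ge m/2-O(bm)$. Finally $2ax_Q^2\to4$, so \eqref{mean} gives $\Delta(\mu)\ge(1/8-o(1))m$ as $(a,b)\to(2,0)$.
\end{proof}

\subsection{A transverse homoclinic point}

We use the stable manifold theorem in the following form \cite{Rob71,Wel76}. For a $C^2$ family of maps with a hyperbolic fixed point, invertible or not, the local invariant manifolds are graphs of functions that are $C^2$ jointly in the variable and the parameter. These functions depend continuously on the family in the $C^2$ topology.

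\begin{lemma}\label{homoclinic}
If $b$ is sufficiently small and $a\in(a^{**},a^*]$, then $Q$ has a transverse homoclinic point.
\end{lemma}

\begin{proof}
As $b\to0$, the family \eqref{henon} converges in $C^2$ to $(x,y)\mapsto(T_a(x),0)$. Let $q_a$ be the fixed point of $T_a$ near $-1$. Then $W^s_{\rm loc}(Q)$ lies in a graph $\{x=g_a(y)\}\subset W^s(Q)$ over a fixed interval about $0$, with $g_a\to q_a$. For the limit map with $a=2$, the right unstable branch runs from $-1$ to $1$ and back. It is regular away from these turning points, and it passes the origin at arc lengths $1$ and $3$. Applying a fixed iterate of $f$ to the local unstable manifold, we see that $\ell^u$ lies in a graph $\{y=\gamma_a(x),\ |x|\le1/10\}\subset W^u(Q)$, with $\gamma_a\to0$. Both limits hold in $C^2$, jointly with $a$ near $2$.

For $|x|\le1/10$ put $F_a(x)=X-g_a(Y)$, where $(X,Y)=f^2(x,\gamma_a(x))$. Then $F_a(x)\to T_a^2(x)-q_a$ in $C^2$. At $a=2$ this limit is $8x^2-8x^4$, and its $a$-derivative is $-(1-2x^2)(1-6x^2)-1/3$. So for $(a,b)$ near $(2,0)$,
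$$F_a''>0,\qquad F_a(\pm1/10)>0,\qquad\partial_aF_a<0.$$
Given $a>a^{**}$, choose $a'\in\mathcal G$ with $a'<a$. At $a'$ the two curves in the definition of $\mathcal G$ meet, so $F_{a'}$ has a zero. Hence $F_a$ takes a negative value. Being convex and positive at the endpoints, $F_a$ has a simple zero $x$. The point $(x,\gamma_a(x))\ne Q$ is a transverse homoclinic point.
\end{proof}

\section{Global construction}

From now on $f$ is fixed and satisfies \eqref{basic} and Lemma \ref{maximal}. The letter $C$ denotes positive constants that depend only on $f$. In this section we prove the following bound. For the ergodic theory used, see \cite{Pet83}.

\begin{prop}\label{entropy}
There is $K\ge1$ such that for all $\mu\in\mathcal M_0(f)$ and $\varepsilon\in(0,1/2]$,
$$h_\mu(f)\le2\varepsilon+K\Delta(\mu)\log(1/\varepsilon).$$
\end{prop}

\subsection{Construction of induced system}

We induce on the set
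$$\Gamma=\{z\in\Lambda\colon\|Df^k|E^u_z\|\ge2^k\text{ for every }k\ge1\}.$$
At each $z\in\Lambda$ fix an orthonormal frame whose first vector spans $E^u_z$. In these frames
$$Df^k(z)=\begin{pmatrix}\alpha_k(z)&\beta_k(z)\\0&\delta_k(z)\end{pmatrix}.$$

\begin{lemma}\label{pliss}
{\rm (a)} $\mu(\Lambda\setminus\Gamma)\le C\Delta(\mu)$ for every $\mu\in\mathcal M_0(f)$.

{\rm (b)} If $z\in\Gamma$ and $k\ge1$, then $|\alpha_k|\ge2$, $|\delta_k|\le1/2$ and $|\beta_k|\le6|\alpha_k|$ at $z$.
\end{lemma}

\begin{proof}
(a) The set $\Lambda\setminus\Gamma$ consists of the points where some Birkhoff sum of $\log2-\log J^u$ is positive. By the maximal ergodic theorem, this function has nonnegative integral over $\Lambda\setminus\Gamma$. On $\Gamma$ we use $\log J^u\le\log\|Df\|\le\log\lambda+C\rho$. Together these give
$$\lambda^u(\mu)\le\mu(\Lambda\setminus\Gamma)\log2+\mu(\Gamma)\log\lambda+C\int\rho\,d\mu.$$
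So $\mu(\Lambda\setminus\Gamma)\log(\lambda/2)\le\Delta(\mu)+C\int\rho\,d\mu$, and Lemma \ref{maximal} applies.

(b) We have $|\alpha_i|\ge2^i$, and so $|\delta_i|\le2^{-i}$ by \eqref{basic}. The chain rule gives
$$\frac{\beta_{i+1}}{\alpha_{i+1}}=\frac{\beta_i}{\alpha_i}+\beta_1(f^iz)\frac{\delta_i}{\alpha_{i+1}},\qquad\beta_0=0.$$
Hence $|\beta_k/\alpha_k|\le9\sum_{i\ge0}2^{-2i-1}=6$.
\end{proof}

\subsection{Symbolic dynamics}

There is $L\ge1$ such that for all $z,z'\in\Omega$ and $k\ge1$,
\begin{equation}\label{taylor}
|f^k(z')-f^k(z)-Df^k(z)(z'-z)|\le L^k|z'-z|^2.
\end{equation}
Indeed, by \eqref{basic} and Taylor's formula on the convex set $R$, the left-hand side $e_k$ satisfies $e_0=0$ and $e_{k+1}\le9e_k+C(9^k|z'-z|)^2$.

Let $\tau$ be the first return time to $\Gamma$. Put
$$\Gamma_k=\{z\in\Gamma\colon\tau(z)=k\},\quad r_k=L^{-k}/30,\quad A=\{z\in\Gamma_1\colon\rho(z)\le r_1/2\}.$$
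Using a square grid, cut each $\Gamma_k\setminus A$ into at most $M^k$ Borel sets of diameter at most $r_k$, where $M\ge1$ is a constant. These sets, together with $A$ and $\Lambda\setminus\Gamma$, form a countable partition $\mathcal P$ of $\Lambda$, up to a set that is null for every invariant measure.

\begin{lemma}\label{generator}
If $\mu\in\mathcal M_0(f)$ is ergodic and $\mu(\Gamma)>0$, then $\mathcal P$ is a two-sided generator for $(f,\mu)$.
\end{lemma}

\begin{proof}
Almost every orbit visits $\Gamma$ infinitely often in both time directions. It suffices to show that two such points $z,z'$ with the same $\mathcal P$-itinerary coincide. Let $(n_j)_{j\in\mathbb Z}$ be their successive times of visit to $\Gamma$. Let $(u_j,v_j)$ be the coordinates of $w_j=f^{n_j}(z')-f^{n_j}(z)$ in the frame at $f^{n_j}(z)$. Put
$$U=\sup_j|u_j|,\qquad V=\sup_j|v_j|,\qquad E=(U+V)/30.$$
These numbers are finite. With $k=n_{j+1}-n_j$ we have $|w_j|\le r_k$, so the error in \eqref{taylor} is at most $|w_j|/30\le E$. Thus
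$$|u_{j+1}-\alpha_ku_j-\beta_kv_j|\le E,\qquad|v_{j+1}-\delta_kv_j|\le E,$$
with the entries evaluated at $f^{n_j}(z)$. Solve the first relation for $u_j$ and the second for $v_{j+1}$. Lemma \ref{pliss}(b) gives
$$U\le U/2+6V+E/2,\qquad V\le V/2+E.$$
So $V\le2E$ and $U\le25E$. Then $30E=U+V\le27E$, which forces $E=0$ and $z=z'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{entropy}]
By the ergodic decomposition we may assume that $\mu$ is ergodic. Since $f$ is $9$-Lipschitz on $R$, we have $h_\mu(f)\le2\log9$. If $\mu(\Gamma)=0$, then $\Delta(\mu)\ge1/C$ by Lemma \ref{pliss}(a), and the claim holds for large $K$.

Suppose $\mu(\Gamma)>0$, and put $p=1-\mu(A)$. Since $A=\Gamma\cap f^{-1}(\Gamma)\cap\{\rho\le r_1/2\}$, Lemmas \ref{maximal} and \ref{pliss}(a) give
$$p\le2\mu(\Lambda\setminus\Gamma)+\frac2{r_1}\int\rho\,d\mu\le C\Delta(\mu).$$
Kac's formula $\int_\Gamma\tau\,d\mu=1$ gives $\int_{\Gamma\setminus A}\tau\,d\mu=p$. Assign to the elements $B$ of $\mathcal P$ the weights
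$$c(A)=1-\varepsilon,\qquad c(\Lambda\setminus\Gamma)=\varepsilon/2,\qquad c(B)=\varepsilon(3M)^{-k}\ \text{ if }B\subset\Gamma_k\setminus A.$$
Their sum is at most $1$. So Jensen's inequality yields
\begin{align*}
H_\mu(\mathcal P)\le\sum_{B\in\mathcal P}\mu(B)\log\frac1{c(B)}
&\le\log\frac1{1-\varepsilon}+p\log\frac2\varepsilon+\log(3M)\int_{\Gamma\setminus A}\tau\,d\mu\\
&\le2\varepsilon+p\log\frac{6M}\varepsilon\le2\varepsilon+C\Delta(\mu)\log\frac1\varepsilon.
\end{align*}
By Lemma \ref{generator} and the Kolmogorov--Sinai theorem, $h_\mu(f)\le H_\mu(\mathcal P)$.
\end{proof}

\section{Proof of the Main Theorem}

Take $b$ so small that the results of Sect.2 hold for all $a\in(a^{**},a^*]$. By Lemma \ref{maximal},
\begin{equation}\label{excess}
P(-t\log J^u)+t\lambda^u_M=\sup_{\mu\in\mathcal M_0(f)}\{h_\mu(f)+t\Delta(\mu)\}.
\end{equation}

\subsection{Absence of freezing}

We apply Smale's homoclinic theorem \cite{Sma65}, \cite[Chapter 2]{PalTak93} to the point given by Lemma \ref{homoclinic}. It provides $N\ge1$, a hyperbolic set $X\ni Q$ of $f^N$, and a homeomorphism $\pi\colon\{0,1\}^{\mathbb Z}\to X$ that conjugates the shift to $f^N|X$ and sends the zero sequence to $Q$. Periodic points are dense in $X$, so $X\subset\Omega$, and hence $X\subset\Lambda$.

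The coding map $\pi$ is H\"older continuous. As $f$ is $C^2$, so is $E^u$ on $X$; see \cite[Chapter 4]{Bow75} or \cite[Sect.19.1]{KatHas95}. Therefore $\phi(\omega)=\log\|Df^N|E^u_{\pi(\omega)}\|$ satisfies, for some $\theta\in(0,1)$,
$$|\phi(\omega)-N\log\lambda|\le C\sum_{i\in\mathbb Z}\theta^{|i|}\omega_i.$$
Let $\nu_p$ be the Bernoulli measure that gives the symbol $1$ probability $p$. Its entropy is at least $p\log(1/p)$. By the last inequality, $\int\phi\,d\nu_p\ge N\log\lambda-C_0p$ with $C_0>0$ independent of $p$. So the measure $\mu_p=\frac1N\sum_{i=0}^{N-1}f^i_*\pi_*\nu_p\in\mathcal M_0(f)$ satisfies
$$h_{\mu_p}(f)\ge\frac pN\log\frac1p,\qquad\Delta(\mu_p)\le\frac{C_0p}N.$$
For $t\le0$ take $p=e^{C_0t-1}$. Then
$$h_{\mu_p}(f)+t\Delta(\mu_p)\ge\frac pN\left(\log\frac1p+C_0t\right)=\frac{e^{C_0t}}{eN}>0.$$
By \eqref{excess}, this proves the lower bound for any $K\ge\max\{C_0,eN\}$.

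\subsection{The asymptote}

Enlarge $K$ so that Proposition \ref{entropy} holds as well. For $t\le-K$, the choice $\varepsilon=e^{t/K}$ in that proposition gives
$$h_\mu(f)+t\Delta(\mu)\le2e^{t/K}\quad\text{for every }\mu\in\mathcal M_0(f).$$
By \eqref{excess}, this is the upper bound. The Main Theorem is proved. \qed

\begin{remark}
Sect.3 serves only for the asymptote. If one quotes the upper semi-continuity of entropy at $a=a^*$, as \cite{Tak16} does, it can be omitted for that parameter. Indeed, a measure with $h_\mu(f)+t\Delta(\mu)\ge0$ has $\Delta(\mu)\le2\log9/|t|$. By Lemma \ref{maximal} such measures converge to $\delta_Q$ as $t\to-\infty$, so their entropies tend to $0$.
\end{remark}

\begin{remark}
The condition $a>a^{**}$ entered only through Lemma \ref{homoclinic}. Thus the upper bound holds for all $(a,b)$ near $(2,0)$, and the lower bound holds there whenever $Q$ has a transverse homoclinic point.
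\end{remark}

\end{document}
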